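\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{setting}[thm]{Setting}
\theoremstyle{remark}
\newtheorem*{obs*}{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Chat}{\widehat{\mathbb{C}}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\dD}{\partial\mathbb{D}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cJ}{\mathcal{J}}
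\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\HB}{HB}
\DeclareMathOperator{\capa}{cap}
\renewcommand{\setminus}{\smallsetminus}

\title{Boundary maps of Fatou components. An ergodic classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an arbitrary Fatou component of a meromorphic map, we determine when the boundary map is exact with respect to harmonic measure and, if the component is invariant, when it is recurrent. Nothing is assumed about connectivity, degree or singular values. Both criteria involve only the Green function along interior orbits, and both differ from the criteria for the associated inner function. Baker domains fall into four ergodic types. In one of them, which occurs precisely when infinity is irregular for the Dirichlet problem, the boundary map preserves a probability measure equivalent to harmonic measure. Explicit examples show that interior orbits may escape geometrically fast while almost every boundary orbit is dense. The recurrence criterion rests on a boundary Harnack inequality which requires no regularity of the domain.
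\end{abstract}
\maketitle

\section{Introduction}

Let $f$ be a meromorphic map of the plane or, more generally, a map in the class $\KK$, that is, meromorphic outside a compact countable set of essential singularities. Rational maps of degree at least two are allowed. Iteration of $f$ splits the sphere into the \emph{Fatou set}, where the iterates are defined and normal, and the \emph{Julia set} $\cJ(f)$; see \cite{BDH01}. Given a Fatou component $U$, we write $U_n$ for the one containing $f^n(U)$. The dynamics inside $U$ is tame. On $\partial U$ it is much less so, and one asks how a boundary point behaves which is typical for harmonic measure.

If $U$ is invariant and simply connected, a Riemann map conjugates $f|_U$ to an inner function $g$ of the disk $\DD$. The boundary values $g^*$ of inner functions were analysed by Aaronson \cite{Aar78,Aar97} and by Doering and Ma\~n\'e \cite{DM91}. When $g$ has no fixed point, $g^*$ is exact if and only if $g$ is doubly parabolic, and it is recurrent if and only if $\sum_n(1-|g^n(0)|)=\infty$. These facts underlie the study of the boundaries of simply connected Baker domains \cite{RS18,BFJK19,Jov24,JP26}. For wandering domains, the same role is played by results on compositions of inner functions \cite{Pom81,BEFRS24,FN25,EFRS26}.

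Ferreira and Jov\'e \cite{FJ25} extended this framework to components of any connectivity, by lifting $f$ through universal covering maps.
\[\begin{tikzcd}
\DD \arrow{r}{g_n} \arrow[swap]{d}{\pi_n}& \DD \arrow{d}{\pi_{n+1}} \\
U_n \arrow{r}{f}& U_{n+1}
\end{tikzcd}\]
They showed that every Fatou component carries a harmonic measure $\omega_U$ with full support, and that the lifts are inner. Exactness and recurrence therefore descend from the circle to $\partial U$, which settles basins and bounded contracting wandering domains. However, as they observed for Herman rings and doubly connected wandering domains, these properties do not lift back, and they singled out the discrepancy as a problem for further study \cite[Sect.~5.1]{FJ25}. Baker domains which are not doubly parabolic were left aside \cite[Rmk.~6.3]{FJ25}.

This leads to the following question. If the inner function does not decide the ergodic properties of $f|_{\partial U}$, what does? We answer it for all Fatou components. The inner function records the hyperbolic metric of $U$, which is affected by arbitrarily small holes, whereas harmonic measure hardly notices them. The right substitute for the hyperbolic metric turns out to be the Green function $G_U$.

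We start with exactness. The \emph{tail $\sigma$-algebra} of $f|_{\partial U}$ consists of the sets which, for every $n$, agree up to $\omega_U$-measure zero with the preimage under $f^n$ of a Borel subset of $\partial U_n$. Its atoms are the \emph{exact components}, and $f|_{\partial U}$ is \emph{exact} if $\partial U$ is an atom. Holomorphic maps do not decrease the Green function, so the limit
\[G_\infty(z,w)\coloneqq\lim_{n\to\infty}G_{U_n}(f^n(z),f^n(w))\in(0,\infty]\]
exists for all $z,w\in U$. We call $U$ \emph{contracting} if the hyperbolic derivative of $f^n\colon U\to U_n$ tends to zero at every point. We call $U$ \emph{annular} if it is not contracting and, along some subsequence, $f^n(z)$ stays at bounded hyperbolic distance from closed geodesics of $U_n$ whose lengths tend to zero. This does not depend on $z\in U$.

\begin{maintheorem}{\bf (Exact components)}\label{thmA}
Let $f\in\KK$, and let $U$ be any Fatou component of $f$. Then, exactly one of the following holds.
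\begin{enumerate}[label={\normalfont(\alph*)}]
\item $G_\infty\equiv\infty$ and $U$ is not annular. In this case $f|_{\partial U}$ is exact.
\item $U$ is annular. In this case $G_\infty\equiv\infty$, and $f|_{\partial U}$ has precisely two exact components.
\item $G_\infty\not\equiv\infty$. In this case $f|_{\partial U}$ has no exact components at all.
\end{enumerate}
Periodic components are never annular.
\end{maintheorem}

In particular, there are never three exact components. As an application, we find the exact components of every multiply connected wandering domain of an entire function (Corol.~\ref{cor-entire}). The doubly connected case is \cite[Thm.~7.1]{FJ25}.

Next, let $U$ be invariant. The map $f|_{\partial U}$ is \emph{recurrent} if almost every point of every Borel set returns to that set infinitely often. It is \emph{totally dissipative} if $\partial U$ is, up to a null set, a countable union of sets each of which is visited only finitely often by almost every orbit. Fix $z,w\in U$ and put
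\begin{equation}\label{eq-bn}
b_n\coloneqq\min\{1,\,G_U(f^n(z),w)\}.
\end{equation}

\begin{maintheorem}{\bf (Recurrence)}\label{thmB}
Let $f\in\KK$, and let $U$ be an invariant Fatou component of $f$.
\begin{enumerate}[label={\normalfont(\alph*)}]
\item If $\sum_n b_n=\infty$, then $f|_{\partial U}$ is recurrent, and it preserves a $\sigma$-finite measure equivalent to $\omega_U$.
\item If $\sum_n b_n<\infty$, then $f|_{\partial U}$ is totally dissipative.
\end{enumerate}
Moreover, there are Borel sets $A_1\subset A_2\subset\cdots$, with union of full measure, such that
\[\omega_U(z,f^{-n}(A))\asymp b_n\]
for every set $A$ of positive measure contained in some $A_j$, with constants independent of $n$.
\end{maintheorem}

\begin{obs*}
If $g$ is a lift of $f|_U$ and $\Gamma$ is the deck group, the divergence condition reads
\[\sum_{n\geq0}\ \sum_{\gamma\in\Gamma}\bigl(1-|\gamma(g^n(0))|\bigr)=\infty .\]
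The criterion for $g^*$ keeps only the terms with $\gamma=\mathrm{id}$. This accounts for the behaviour of Herman rings noticed in \cite{FJ25}.
\end{obs*}

These theorems lead to a classification of \emph{Baker domains}, the invariant components in which the iterates converge to an essential singularity. We place this singularity at $\infty$.

\begin{maintheorem}{\bf (Baker domains)}\label{thmC}
Let $f\in\KK$, and let $U$ be an invariant Baker domain of $f$. Then, $U$ is of exactly one of the following types.
\begin{enumerate}[label={\normalfont(\Roman*)}]
\item $G_\infty\not\equiv\infty$. Then $\sum_n b_n<\infty$, the $\sigma$-algebra of invariant subsets of $\partial U$ has no atoms, and $f^n(x)\to\infty$ for $\omega_U$-almost every $x$.
\item $G_\infty\equiv\infty$ and $\sum_n b_n<\infty$. Then $f|_{\partial U}$ is exact and totally dissipative.
\item $\sum_n b_n=\infty$ and $\infty$ is a regular boundary point of $U$ for the Dirichlet problem. Then $f|_{\partial U}$ is exact and recurrent, and it preserves a $\sigma$-finite measure equivalent to $\omega_U$, but no finite one.
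\item $\infty$ is an irregular boundary point of $U$. Then $f|_{\partial U}$ is exact and recurrent, and it preserves a probability measure equivalent to $\omega_U$.
\end{enumerate}
In types {\normalfont(III)} and {\normalfont(IV)}, the orbit of $\omega_U$-almost every point is dense in $\partial U$.
\end{maintheorem}

Thus the boundary map of a Baker domain is ergodic if and only if it is exact. A simply connected Baker domain is never of type (IV). It is of type (I) precisely when it is hyperbolic or simply parabolic, because in the disk the Green function is a decreasing function of hyperbolic distance. For such domains, non-ergodicity and non-recurrence are due to Jov\'e \cite{Jov24}. The escape of almost every boundary point was proved in \cite{RS18,BFJK19} when the Denjoy--Wolff point of $g$ is not a singularity, an assumption which Theorem \ref{thmC} removes.

For multiply connected Baker domains, a hyperbolic inner function is compatible with every type.

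\begin{maintheorem}{\bf (New types of Baker domains)}\label{thmD}
For each of the types {\normalfont(II)}, {\normalfont(III)} and {\normalfont(IV)}, there is a transcendental meromorphic function
\[f(z)=2z+\sum_{n\geq1}\frac{s_n^2}{a_n-z},\qquad a_n,s_n>0,\]
whose Fatou set is an infinitely connected Baker domain of that type. In each case $f$ has a hyperbolic associated inner function $g$, so $g^*$ is neither ergodic nor recurrent, and $|f^n(-2)|\asymp 2^n$.
\end{maintheorem}

In contrast, for entire functions a geometric rate of escape in a Baker domain forces almost every boundary point to escape \cite{RS18}. One question which we do not settle is whether, in type (II), almost every boundary orbit must tend to $\infty$.

The proofs combine two constructions. The first identifies the tail $\sigma$-algebra, up to an ambiguity of order two, with the bounded harmonic functions on a limit of the rescaled domains $U_n$. Limit surfaces, and the alternative between thick and thin geometry, go back to Marden and Pommerenke \cite{MP80} for self-maps and were developed by Ferreira and Rempe \cite{FR24} for wandering domains. Describing a tail by space-time harmonic functions is a classical device for Markov chains. The second construction is a boundary Harnack inequality along an arbitrary access to the boundary of an arbitrary plane domain with a Green function (Thm.~\ref{thm-harnack}). Both make essential use of the topology of the plane.

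\section{Harmonic measure and associated inner functions}

\subsection{Background from potential theory}
Boundaries are taken in $\Chat$. A domain $W\subset\CC$ is \emph{Greenian} if its complement is not polar. We write $G_W$ for its Green function, $\omega_W$ for its harmonic measure, $d_W$ for its hyperbolic distance, and $\HB(W)$ for the space of bounded harmonic functions on $W$. The following facts are standard; see \cite{Ran95}.

The function $G_W(\cdot,w)$ is bounded away from $w$. It tends to zero at a boundary point if and only if that point is regular, and the irregular points form a polar set. Harmonic measure does not charge polar sets. We always use the maximum principle in its extended form, which applies to subharmonic functions bounded above and allows a polar set of exceptional boundary points. Extended by zero and regularized, $G_W(\cdot,w)$ is subharmonic on $\Chat\setminus\{w\}$, with Laplacian $2\pi\omega_W(w,\cdot)$. That is,
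\begin{equation}\label{eq-riesz}
\int\chi\,d\omega_W(w,\cdot)=\chi(w)+\frac1{2\pi}\int_W G_W(w,y)\,\Delta\chi(y)\,dA(y),\qquad \chi\in C_c^\infty(\CC).
\end{equation}

Let $\pi\colon\DD\to W$ be a universal covering map, with deck group $\Gamma$. Then
\begin{equation}\label{eq-myrberg}
G_W(\pi(u),\pi(v))=\sum_{\gamma\in\Gamma}G_\DD(\gamma(u),v).
\end{equation}
The radial limit $\pi^*$ exists almost everywhere for the normalized Lebesgue measure $\lambda$ on $\dD$, and it pushes $\lambda$ forward to $\omega_W(\pi(0),\cdot)$. From now on, measurable sets are identified modulo null sets.

Let $\cB_W$ be the $\sigma$-algebra of $\Gamma$-invariant subsets of $\dD$. The Poisson integral identifies $L^\infty(\cB_W)$ with $\HB(W)$, and we write $h_Y$ for the function corresponding to $\one_Y$. If $Y=(\pi^*)^{-1}(A)$, then $h_Y=\omega_W(\cdot,A)$. The $\sigma$-algebra $\cB_W$ has no atoms, since $\pi^*$ would be constant on an atom.

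A set $Y\in\cB_W$ need not be the preimage of a subset of $\partial W$, as a slit shows. Let $p_Y$ be the density, with respect to $\omega_W(\pi(0),\cdot)$, of the push-forward of $\lambda|_Y$ under $\pi^*$. Thus $p_Y\circ\pi^*$ is the conditional expectation of $\one_Y$ given $\pi^*$. The next lemma is a form of a known property of plane domains; compare \cite{Bis91}.

\begin{lemma}{\bf (Boundary points have at most two sides)}\label{lemma-two-sides}
If $Y^1,Y^2,Y^3\in\cB_W$ are pairwise disjoint, then $p_{Y^1}p_{Y^2}p_{Y^3}=0$ almost everywhere.
\end{lemma}
\begin{proof}
The open sets $\{h_{Y^i}>1/2\}$ are pairwise disjoint. For almost every $\xi\in Y^i$, the curve $t\mapsto\pi(t\xi)$ lands at $\pi^*(\xi)$ and eventually stays in one component of the $i$-th set. Split $Y^i$ into countably many pieces according to this component.

Suppose the lemma fails. Then there are three pieces, belonging to pairwise disjoint domains $O_1,O_2,O_3$, whose push-forward measures have a common non-zero minorant. By Lusin's theorem, the $i$-th measure is carried by a $\sigma$-compact set of points of $\partial W$ accessible from $O_i$. The minorant has no atoms, so there are three distinct points of $\partial W$ accessible from all three domains. Joining them by a tripod inside each $O_i$, we embed the graph $K_{3,3}$ in the sphere, which is impossible.
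\end{proof}

\subsection{The associated inner functions}
We work in the following setting, which covers periodic and wandering components alike.

\begin{setting}\label{setting}
Let $f\in\KK$, normalized so that $\infty\in\cJ(f)$, and let $U=U_0$ be a Fatou component. Choose $z_0\in U$ with $(f^n)'(z_0)\neq0$ for all $n$, and put $z_n=f^n(z_0)$. Choose universal covering maps $\pi_n\colon\DD\to U_n$ with $\pi_n(0)=z_n$, rotated so that the lifts $g_n$ defined by $\pi_{n+1}\circ g_n=f\circ\pi_n$ and $g_n(0)=0$ satisfy $g_n'(0)>0$. Let $\Gamma_n$ be the deck group of $\pi_n$, and write $g_{n,m}=g_{m-1}\circ\dots\circ g_n$.
\end{setting}

\begin{thm}{\bf (Radial extensions, {\normalfont\cite[Thm.~A, Prop.~2.10, Lemma 2.11]{FJ25}})}\label{thm-FJ}
Each $U_n$ is Greenian, and the support of $\omega_{U_n}$ is $\partial U_n$. Each $g_n$ is inner, and $\pi_{n+1}^*\circ g_n^*=f\circ\pi_n^*$ almost everywhere.
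\end{thm}

Poisson integrals commute with composition by inner functions. Hence $g_{n,m}^*$ preserves $\lambda$, and
\begin{equation}\label{eq-lowner}
\omega_U(z,f^{-n}(A))=\omega_{U_n}(f^n(z),A)
\end{equation}
for $z\in U$ and Borel sets $A$. We also recall that for each $\gamma\in\Gamma_n$ and $m\geq n$ there is $\gamma'\in\Gamma_m$ with
\begin{equation}\label{eq-deck}
g_{n,m}\circ\gamma=\gamma'\circ g_{n,m}.
\end{equation}

\section{The main construction: tails, harmonic cocycles and limit domains}

Throughout this section we are in the Setting \ref{setting}.

\subsection{Harmonic cocycles}
Consider the following decreasing sequences of $\sigma$-algebras on $\dD$:
\[\cT_n\coloneqq(\pi_n^*\circ g_{0,n}^*)^{-1}(\text{Borel sets})\ \subset\ \cP_n\coloneqq(g_{0,n}^*)^{-1}(\cB_{U_n}).\]
Let $\cT\subset\cP$ be their intersections. Since $\pi_n^*\circ g_{0,n}^*=f^n\circ\pi_0^*$, the map $\pi_0^*$ identifies $\cT$ with the tail $\sigma$-algebra of $f|_{\partial U}$. The larger $\sigma$-algebra $\cP$ is easier to compute.

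A \emph{harmonic cocycle} is a uniformly bounded sequence $h_n\in\HB(U_n)$ with $h_{n+1}\circ f=h_n$. We denote the space of harmonic cocycles by $\cH$. An \emph{order isomorphism} will mean a linear bijection which preserves constants and preserves order in both directions. Between $L^\infty$ spaces, such a map matches indicator functions, which are the extreme points of $\{0\leq u\leq1\}$. It therefore matches atoms.

\begin{lemma}{\bf (Tails and cocycles)}\label{lemma-cocycle}
The following hold.
\begin{enumerate}[label={\normalfont(\alph*)}]
\item The Poisson integral gives an order isomorphism between $L^\infty(\cP)$ and $\cH$.
\item For $Y\in\cP$, let $\widehat Y$ be the smallest set in $\cT$ containing $Y$. If $Y^1,Y^2,Y^3\in\cP$ are pairwise disjoint, then $\widehat Y^1\cap\widehat Y^2\cap\widehat Y^3$ is null. In particular, if $\cP$ has no atoms, neither has $\cT$.
\end{enumerate}
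\end{lemma}
\begin{proof}
(a) A function $u\in L^\infty(\cP)$ can be written as $u_n\circ g_{0,n}^*$ with $u_n\in L^\infty(\cB_{U_n})$. As $g_{0,n}^*$ preserves $\lambda$, the function $u_n$ is unique and has the same distribution as $u$. Thus $u_n=u_{n+1}\circ g_n^*$, and the Poisson integrals of the $u_n$ define a cocycle. The inverse map is given by the radial limits of $h_0\circ\pi_0$.

(b) Write $Y^i=(g_{0,n}^*)^{-1}(Y^i_n)$ with $Y_n^i\in\cB_{U_n}$. Then $\mathbb E(\one_{Y^i}\mid\cT_n)=p_{Y^i_n}\circ\pi_n^*\circ g_{0,n}^*$, so the product of these three functions vanishes by Lemma \ref{lemma-two-sides}. By the reverse martingale theorem, so does the product of the functions $\mathbb E(\one_{Y^i}\mid\cT)$. It remains to note that $\widehat Y=\{\mathbb E(\one_Y\mid\cT)>0\}$. For the last assertion, split an atom of $\cT$ into three sets of $\cP$ of positive measure.
\end{proof}

\begin{prop}{\bf (Contracting case)}\label{prop-contracting}
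If $\prod_n g_n'(0)=0$, then $U$ is contracting, $G_\infty\equiv\infty$, and $\cH$ consists of constants.
\end{prop}
\begin{proof}
The Schwarz--Pick lemma, applied to $g_n(u)/u$, gives
\[|g_n(u)|\leq|u|\Bigl(1-\tfrac12(1-|u|)(1-g_n'(0))\Bigr).\]
Hence $g_{0,n}\to0$ locally uniformly, as in \cite{BEFRS22}, and $U$ is contracting. By \eqref{eq-myrberg}, $G_\infty\equiv\infty$. For a cocycle, $h_0\circ\pi_0=(h_n\circ\pi_n)\circ g_{0,n}$, and the functions $h_n\circ\pi_n$ are equicontinuous at $0$. So $h_0$ is constant, and then so is every $h_n$.
\end{proof}

In the rest of the section we assume that $\prod_n g_n'(0)>0$, so that $U$ is not contracting. Then $g_{n,m}'(0)\to1$, and hence $g_{n,m}\to\mathrm{id}$ locally uniformly, as $n\to\infty$, uniformly in $m\geq n$. Any infinite set of integers contains an infinite set $M$ such that, for every $n$,
\begin{equation}\label{eq-H}
g_{n,m}\to H_n\quad(m\to\infty,\ m\in M),\qquad\text{and then}\quad H_{n+1}\circ g_n=H_n,\quad H_n\to\mathrm{id}.
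\end{equation}
We shall freely pass to infinite subsets of $M$.

Let $\ell_n$ be the minimum of $d_\DD(0,\gamma(0))$ over $\gamma\in\Gamma_n\setminus\{\mathrm{id}\}$, with $\ell_n=\infty$ if $\Gamma_n$ is trivial. For large $n$, all the maps $g_{n,m}$ are injective on the closed hyperbolic unit disk about $0$. If also $\ell_n\leq1$, then \eqref{eq-deck} and the Schwarz lemma give $\ell_m\leq\ell_n$ for $m\geq n$. Therefore, either $\inf_n\ell_n>0$, and we call $U$ \emph{thick}, or $\ell_n\to0$, and we call $U$ \emph{thin}.

\subsection{The thick case}

\begin{prop}{\bf (The limit domain)}\label{prop-thick}
Assume $U$ is thick. Then, there are a hyperbolic domain $V\subset\CC$ and non-constant holomorphic maps $\varphi_n\colon U_n\to V$, with $\varphi_n(z_n)=0$ and $\varphi_{n+1}\circ f=\varphi_n$, such that the following hold.
\begin{enumerate}[label={\normalfont(\alph*)}]
\item The map $k\mapsto(k\circ\varphi_n)_n$ is an order isomorphism from $\HB(V)$ onto $\cH$.
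\item If $F_n\colon U_n\to V$ are holomorphic and $F_{n+1}\circ f=F_n$, then $F_n=F\circ\varphi_n$ for all $n$, for some holomorphic $F\colon V\to V$.
\item If $V$ is Greenian, then $G_\infty(z,w)\leq G_V(\varphi_0(z),\varphi_0(w))$. Otherwise, $G_\infty\equiv\infty$.
\item For every $R>0$ there is $m$ such that $d_{U_m}(z_m,z)\leq d_V(0,\varphi_m(z))+1$ whenever $d_{U_m}(z_m,z)\leq R$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $\alpha_m(z)=(z-z_m)/\pi_m'(0)$, $V_m=\alpha_m(U_m)$ and $\psi_m=\alpha_m\circ\pi_m$. The coverings $\psi_m$ satisfy $\psi_m(0)=0$ and $\psi_m'(0)=1$, and they are injective on a fixed disk $D(0,r)$. By Koebe's theorem $V_m\supset D(0,r/4)$, and by the Schwarz lemma $V_m$ omits a point $c_m$ with $|c_m|\leq1$. The hyperbolic density at $0$ of the annulus $\{1/T<|z-c_m|<T\}$ tends to zero as $T\to\infty$, uniformly in $m$, while that of $V_m$ does not depend on $m$. So, for some fixed $T$, each $V_m$ also omits a point of this annulus.

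Passing to a subset of $M$, the sets $\Chat\setminus V_m$ converge in the Hausdorff metric to a compact set which contains $\infty$ and at least two other points, but not $0$. Let $V$ be the component of its complement containing $0$. Every compact subset of $V$ lies in $V_m$ for large $m\in M$. By Hejhal's extension of the Carath\'eodory kernel theorem to covering maps \cite{Hej74}, the maps $\psi_m$ converge locally uniformly to a universal covering map $\psi\colon\DD\to V$.

Since $\alpha_m\circ f^{m-n}\circ\pi_n=\psi_m\circ g_{n,m}$, the maps $\alpha_m\circ f^{m-n}$ converge on $U_n$, along $M$, to a map $\varphi_n$ with
\[\varphi_n\circ\pi_n=\psi\circ H_n .\]
These maps are non-constant, and they satisfy $\varphi_n(z_n)=0$ and $\varphi_{n+1}\circ f=\varphi_n$. As $H_n\to\mathrm{id}$, their images cover $V$.

Let $(F_n)_n$ be a harmonic cocycle, or a sequence as in (b). The maps $F_m\circ\alpha_m^{-1}$ all take the value $F_0(z_0)$ at $0$, and by normality they subconverge on $V$, along $M$, to a map $F$. Taking limits in $F_n=(F_m\circ\alpha_m^{-1})\circ(\alpha_m\circ f^{m-n})$ gives $F_n=F\circ\varphi_n$. This proves (b) and the surjectivity in (a). The rest of (a) holds because the images of the $\varphi_n$ cover $V$.

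If $V$ is Greenian, the inequality in (c) follows by applying $\varphi_m$ to $f^m(z)$ and $f^m(w)$. If not, let $V'\Subset V$ be a domain containing $\varphi_0(z)$ and $\varphi_0(w)$. Then $V'\subset V_m$ for large $m\in M$, so $G_\infty(z,w)\geq G_{V'}(\varphi_0(z),\varphi_0(w))$. The right-hand side tends to $\infty$ as $V'$ increases to $V$.

For (d), write $z=\pi_m(u)$ with $d_\DD(0,u)\leq R$, and choose $u'$ with $\psi(u')=\varphi_m(z)$ and $d_\DD(0,u')=d_V(0,\varphi_m(z))\leq R$. As $m\to\infty$ in $M$, we have, uniformly in $z$,
\[\alpha_m(z)=\psi_m(u)=\psi(H_m(u))+o(1)=\psi(u')+o(1)=\psi_m(u')+o(1).\]
These points stay in a compact subset of $V$. Hence $d_{V_m}(0,\alpha_m(z))\leq d_\DD(0,u')+o(1)$.
\end{proof}

\subsection{The thin case}
Assume $U$ is thin, and let $\gamma_m\in\Gamma_m$ realize $\ell_m$. We use the collar lemma (see e.g.\ \cite[Chap.~3]{Hub06}) in the following form. Given $R>0$, if $\ell_m$ is small enough, then every element of $\Gamma_m$ moving $0$ by at most $R$ is a power of $\gamma_m$. Moreover, the hyperbolic disk of radius $R$ about $z_m$ then lies in the standard collar or cusp neighbourhood determined by $\gamma_m$.

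\begin{prop}{\bf (Thin case)}\label{prop-thin}
If $U$ is thin, then $G_\infty\equiv\infty$. If $U$ is thin and not annular, then $\cH$ consists of constants. If $U$ is annular, then it is thin, and $\cT=\cP$ consists of two atoms.
\end{prop}
\begin{proof}
The elements $\gamma_m^k$ with $0\leq k\leq1/\ell_m$ move $0$ by at most $1$. For fixed $u,v\in\DD$, each of them contributes at least a fixed positive amount to the sum \eqref{eq-myrberg} for the pair $g_{0,m}(u)$, $g_{0,m}(v)$. Hence $G_\infty\equiv\infty$.

Any limit of the $\gamma_m$ fixes $0$ and is not elliptic, so $\gamma_m\to\mathrm{id}$. Write $\gamma_m=\exp(t_mX_m)$, where $t_m\to0^+$ and $X_m$ is a unit vector of the Lie algebra of $\mathrm{Aut}(\DD)$. We may assume $X_m\to X$ along $M$. Then $X$ is parabolic or hyperbolic, and every $\exp(tX)$ is a limit of powers of the $\gamma_m$.

If $X$ is hyperbolic, the axes of the $\gamma_m$ converge, so $U$ is annular. Conversely, let $U$ be annular. Then $\ell_n\to0$ along the subsequence in the definition, so $U$ is thin. We take $M$ inside this subsequence. By the collar lemma, the axes of the $\gamma_m$ stay at bounded distance from $0$, so $X$ is hyperbolic.

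Given a cocycle $(h_n)_n$, the functions $h_m\circ\pi_m$ subconverge along $M$ to a bounded harmonic function $h$. It is invariant under $\exp(tX)$, and $h_n\circ\pi_n=h\circ H_n$ for all $n$. Choose a coordinate $\zeta$ in the upper half-plane in which $\exp(tX)$ acts by real translations or by dilations. In the first case $h$ is constant, which proves the assertion for non-annular $U$. In the second case $h$ is an affine function of $\arg\zeta$, so $\dim\cH\leq2$.

From now on $X$ is hyperbolic, and we put $h=(\arg\zeta)/\pi$. Let $\gamma\in\Gamma_n$. The elements $\gamma'\in\Gamma_m$ given by \eqref{eq-deck} move $0$ by a bounded amount, so they are powers of $\gamma_m$ for large $m$. Their limits along $M$ are therefore of the form $\exp(tX)$, and so $h\circ H_n\circ\gamma=h\circ H_n$. Thus $h_n\circ\pi_n=h\circ H_n$ defines a non-constant cocycle, and $\cP$ consists of two atoms. This cocycle has infimum $0$ and supremum $1$, since $H_n\to\mathrm{id}$. Hence it corresponds to the indicator function of an atom $Y$. It remains to show that $Y\in\cT$.

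For large $m\in M$, the axis of $\gamma_m$ projects to a simple closed geodesic $\sigma_m\subset U_m$. Fix $\varepsilon\in(0,1/2)$. Let $\sigma_m^\pm$ be the two curves in the collar at a large fixed distance from $\sigma_m$. They bound an annulus in $U_m$ containing $z_m$. Since $h_m\circ\pi_m\to h$, we can choose the distance so that, for large $m\in M$,
\[h_m>1-\varepsilon\ \text{ on }\sigma_m^+,\qquad h_m<\varepsilon\ \text{ on }\sigma_m^-.\]
Let $E_m$ be the part of $\partial U_m$ on the same side of $\sigma_m$ as $\sigma_m^+$, and let $v=\omega_{U_m}(\cdot,E_m)$. On the part of $U_m$ between $\sigma_m^-$ and $E_m$, the maximum principle gives $1-v\leq(1-h_m)/(1-\varepsilon)$. So $1-v\leq2\varepsilon$ on $\sigma_m^+$. Likewise, $v\leq2\varepsilon$ on $\sigma_m^-$.

Write $Y=(g_{0,m}^*)^{-1}(Y_m)$, so that $h_m=h_{Y_m}$, and let $Z$ be the symmetric difference of $Y_m$ and $(\pi_m^*)^{-1}(E_m)$. Then $h_Z\leq v+h_m$ and $h_Z\leq(1-v)+(1-h_m)$. Hence $h_Z\leq3\varepsilon$ on both curves $\sigma_m^\pm$, and so $\lambda(Z)=h_Z(z_m)\leq3\varepsilon$. We have shown that
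\begin{equation}\label{eq-atom}
(f^m\circ\pi_0^*)^{-1}(E_m)\longrightarrow Y\quad\text{in measure}\qquad(m\to\infty,\ m\in M).
\end{equation}
The sets on the left belong to $\cT_n$ once $m\geq n$. Therefore $Y\in\cT$.
\end{proof}

\section{Exact components. Theorem \ref{thmA}}

\begin{proof}[Proof of Theorem \ref{thmA}]
If $U$ is annular, Proposition \ref{prop-thin} gives (b). Suppose that $U$ is contracting, or thin and not annular, or thick with $V$ not Greenian. Then $G_\infty\equiv\infty$ and $\cH$ consists of constants, by Propositions \ref{prop-contracting}, \ref{prop-thick} and \ref{prop-thin}; recall that polar sets are removable for bounded harmonic functions. So $\cP$ is trivial, hence so is $\cT$, and (a) holds.

In the remaining case, $U$ is thick and $V$ is Greenian. Then $G_\infty(z,w)<\infty$ whenever $\varphi_0(z)\neq\varphi_0(w)$. Moreover, $L^\infty(\cP)$ is order isomorphic to $L^\infty(\cB_V)$, so $\cP$ has no atoms. By Lemma \ref{lemma-cocycle}(b), neither has $\cT$. This is (c).

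Finally, suppose that $U$ has period $p$ and is thin. The distances $d_U(z_{np},z_{(n+1)p})$ are bounded. By the collar lemma, all the points $z_{np}$ with $n$ large lie in one and the same collar or cusp neighbourhood. There are no cusps, because $\cJ(f)$ is perfect \cite{BDH01}. On a fixed collar the injectivity radius is bounded below, and this contradicts $\ell_n\to0$.
\end{proof}

\begin{cor}{\bf (Multiply connected wandering domains of entire functions)}\label{cor-entire}
Let $U$ be a multiply connected Fatou component of a transcendental entire function $f$, and let $O$ be its outer boundary component. If $\omega_U(O)=0$, then $f|_{\partial U}$ is exact. Otherwise, $f|_{\partial U}$ has precisely two exact components, $O$ and $\partial U\setminus O$.
\end{cor}
\begin{proof}
The domains $U_n$ are bounded, $f(U_n)=U_{n+1}$, and $r_n=|z_n|\to\infty$ \cite{Bak84}. By \cite[Thm.~1.2]{BRS13}, there is $\delta>0$ such that $U_n$ contains the annulus $\{r_n^{1-\delta}<|z|<r_n^{1+\delta}\}$ for large $n$. Hence $\ell_n\to0$. So $U$ is contracting or thin, and we are in case (a) or (b) of Theorem \ref{thmA}.

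Call a point of $\partial U_n$ \emph{inner} if it is surrounded by a Jordan curve in $U_n$. The inner points of $\partial U$ form the set $\partial U\setminus O$. By the argument principle, $f$ maps inner points to inner points. Conversely, let $x\in\partial U_n$, and let $f(x)$ be surrounded by a Jordan curve $\sigma\subset U_{n+1}$, which we choose free of critical values. The component $Q$ of $f^{-1}(\operatorname{int}\sigma)$ containing $x$ meets $U_n$ but does not contain it. Thus $\partial Q$ meets a component $\sigma'$ of $f^{-1}(\sigma)$ lying in $U_n$. Being bounded, $\sigma'$ is a Jordan curve, and $Q=\operatorname{int}\sigma'$. So $x$ is inner.

It follows that $O$ is a tail set. Its complement in $\partial U$ is non-empty and relatively open, so it has positive measure. This proves the corollary when $\omega_U(O)>0$.

It remains to see that $\omega_U(O)>0$ if $U$ is annular. Let $x$ be an inner point, surrounded by a curve $\sigma\subset U$. For large $m\in M$, the curve $f^m(\sigma)$ lies in the collar of $\sigma_m$. By the argument principle, $f^m(x)$ lies on the bounded side of $\sigma_m$. By \eqref{eq-atom}, one of the two atoms is a limit in measure, along a subsequence, of the sets of points which $f^m$ sends to the unbounded side. That atom is therefore contained in $O$.
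\end{proof}

\section{A boundary Harnack inequality and recurrence. Theorem \ref{thmB}}

By \eqref{eq-lowner}, recurrence depends on the size of harmonic measure as seen from the points of an interior orbit. We compare it with the Green function. One inequality is elementary.

\begin{lemma}{\bf (Lower bound)}\label{lemma-lower}
Let $W$ be Greenian and $w\in W$. There is $c>0$ such that, for all $y\in W$ and all Borel sets $A$,
\[\omega_W(y,A)\geq c\,\omega_W(w,A)\min\{1,G_W(y,w)\}.\]
\end{lemma}
\begin{proof}
On a small closed disk about $w$, use Harnack's inequality. Outside this disk $G_W(\cdot,w)$ is bounded, and the maximum principle applies.
\end{proof}

The opposite inequality cannot hold for all $y$. The next theorem says that it holds along any curve which lands, for sets $A$ of almost full measure. Dividing by the Green function in order to study boundary behaviour is an idea of Na\"im \cite{Nai57}.

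\begin{thm}{\bf (Boundary Harnack inequality along an access)}\label{thm-harnack}
Let $W\subset\CC$ be any Greenian domain, let $w\in W$, and let $\eta\colon[0,\infty)\to W$ be a curve landing at a point $\zeta\in\partial W$. Then, there are Borel sets $A_1\subset A_2\subset\dots\subset\partial W$, with union of full harmonic measure, and constants $C_j$ such that
\[\omega_W(y,A_j)\leq C_j\,G_W(y,w)\qquad\text{for all }y\in\eta.\]
\end{thm}
\begin{proof}
Write $G=G_W(\cdot,w)$, and let $\pi\colon\DD\to W$ be a universal covering map. Call $Y\in\cB_W$ \emph{good} if $h_Y/G$ is bounded on $\eta$. It suffices to check this on a tail of $\eta$, since $G$ is bounded below on compact subsets of $W$. Finite unions of good sets are good. In the first two steps we cover almost all of $\dD$ by countably many good sets. Let $K$ be the component of $\Chat\setminus W$ containing $\zeta$.

\medskip
\noindent\emph{Step 1. Boundary points outside $K$.}
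Every point of $\partial W\setminus K$ is separated from $K$ by a Jordan curve $\sigma\subset W$, and countably many such curves suffice. Let $A$ be the part of $\partial W$ separated from $K$ by $\sigma$. On $\sigma$ we have $\omega_W(\cdot,A)\leq CG$ for some $C$. By the maximum principle, the same holds in the part of $W$ on the side of $\sigma$ containing $K$, and this part contains a tail of $\eta$. So $(\pi^*)^{-1}(A)$ is good.

\medskip
\noindent\emph{Step 2. Boundary points in $K$.}
We may assume that $K$ is not a point. Map $\Chat\setminus K$ conformally onto $\DD$. The image of $\eta$ lands at a point of $\dD$ \cite[Prop.~2.14]{Pom92}, and goodness is conformally invariant. Hence, in this step, we may assume that $W\subset\DD$ and $\zeta=1$, and we have to cover $(\pi^*)^{-1}(\dD)$.

Let $\nu$ be the restriction of $\omega_W(w,\cdot)$ to $\dD$. It has no atoms. So $\nu$-almost all of $\dD$ is covered by countably many closed arcs $I\not\ni1$ such that both components of $\dD\setminus(I\cup\{1\})$ have positive $\nu$-measure. Fix such an arc $I$, and choose closed arcs $I_+$ and $I_-$ of positive $\nu$-measure, one inside each component. We show that $v=\omega_W(\cdot,I)$ is at most a multiple of $G$ on $\eta$.

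Choose $\chi\in C_c^\infty(\CC)$, with $\chi\geq0$, equal to $1$ on $I$ and to $0$ near $I_+\cup I_-$. By \eqref{eq-riesz},
\begin{equation}\label{eq-v}
v\leq\chi+P,\qquad\text{where}\quad P=\int_W G_W(\cdot,y)\,d\mu(y),\quad d\mu=\frac{|\Delta\chi|}{2\pi}\,dA .
\end{equation}
The measure $\mu$ is finite, and $P$ is continuous. For $T>0$, consider the open set $O_T=\{P>TG\}\subset W$.

Run Brownian motion from $w$ until it leaves $W$. The probability that it hits a compact set $L\subset O_T$ is the value at $w$ of the equilibrium potential of $L$ in $W$ \cite{PS78}. This potential is the Green potential of a measure $\nu_L$ on $L$, and it is at most $1$ everywhere. By the symmetry of $G_W$, the probability equals
\[\int G\,d\nu_L\leq\frac1T\int P\,d\nu_L=\frac1T\int_W\Bigl(\int G_W(x,y)\,d\nu_L(x)\Bigr)d\mu(y)\leq\frac{\mu(W)}{T}.\]
Exhausting $O_T$ by compact sets, we get the same bound for the probability of hitting $O_T$.

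Choose $T$ with $\mu(W)/T<\min\{\nu(I_+),\nu(I_-)\}$. Then there is a path from $w$ which avoids $O_T$ and leaves $W$ at a point of $I_+$, and there is another one for $I_-$. Their union contains a simple arc $S$ from $I_+$ to $I_-$ which, apart from its endpoints, lies in $W\setminus O_T$. On $S\cap W$ we have $P\leq TG$, and $\chi$ vanishes outside a compact subset of $S\cap W$. By \eqref{eq-v}, there is $C$ such that
\[v\leq CG\quad\text{on }S\cap W.\]

The arc $S$ is a crosscut of $\DD$ separating $1$ from $I$. Let $D$ be the component of $\DD\setminus S$ with $1\in\partial D$. Since $\overline D\cap I=\emptyset$, the function $v$ tends to zero at every regular point of $\partial W$ lying in $\overline D$. By the maximum principle, $v\leq CG$ on $W\cap D$, which contains a tail of $\eta$. So $(\pi^*)^{-1}(I)$ is good.

\medskip
\noindent\emph{Step 3. Return to the boundary of $W$.}
We go back to the original domain. By Steps 1 and 2, there are good sets $\emptyset=Y_0\subset Y_1\subset\cdots$ whose union has full measure. The densities $p_{Y_j\setminus Y_{j-1}}$ add up to $1$. By Lemma \ref{lemma-two-sides}, at almost every point at most two of them are non-zero. Hence the increasing sets $A_j=\{p_{Y_j}=1\}$ cover almost all of $\partial W$. Finally, $(\pi^*)^{-1}(A_j)\subset Y_j$ up to a null set, so $\omega_W(\cdot,A_j)\leq h_{Y_j}$.
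\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
We claim that there are increasing sets $A_j$, with union of full measure, such that
\begin{equation}\label{eq-upper}
\omega_U(z,f^{-n}(A_j))=\omega_U(f^n(z),A_j)\leq C_jb_n\qquad\text{for all }n.
\end{equation}
If $U$ is an attracting basin or a rotation domain, then $b_n$ is bounded below, and we take $A_j=\partial U$. Otherwise, by the classification of invariant components \cite{BDH01}, the iterates converge locally uniformly to a boundary point. Join $z$ to $f(z)$ by a path $\eta_0\subset U$. The curve $\eta=\bigcup_nf^n(\eta_0)$ lands at that point, and Theorem \ref{thm-harnack} gives \eqref{eq-upper}. Together with Lemma \ref{lemma-lower}, this proves the last assertion of the theorem.

If $\sum_nb_n<\infty$, then by \eqref{eq-upper} and the Borel--Cantelli lemma almost every orbit visits each $A_j$ finitely often. This is (b).

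Now let $\sum_nb_n=\infty$. By Lemma \ref{lemma-lower}, $\sum_n\omega_U(z,f^{-n}(A))=\infty$ for every $A$ of positive measure, so the preimages of $A$ cannot be pairwise disjoint. By Halmos's recurrence theorem \cite[Sect.~1.1]{Aar97}, $f|_{\partial U}$ is recurrent.

To find an invariant measure, put $\omega=\omega_U(w,\cdot)$, and define the transfer operator $\mathcal L$ by $(\mathcal L\rho)\,\omega=f_*(\rho\,\omega)$. Let $k_n$ be the density of $\omega_U(f^n(z),\cdot)$ with respect to $\omega$. Then $\mathcal Lk_n=k_{n+1}$ by \eqref{eq-lowner}, and $k_n\geq cb_n$ by Lemma \ref{lemma-lower}. Setting $B_N=\sum_{n<N}b_n$ and $\rho_N=B_N^{-1}\sum_{n<N}k_n$, we have
\[\rho_N\geq c,\qquad\int_{A_j}\rho_N\,d\omega\leq C_j,\qquad\mathcal L\rho_N\leq\rho_N+k_N/B_N .\]
Since $k_N/B_N\to0$ in $L^1(\omega)$, it tends to zero almost everywhere along a subsequence. Let $\rho$ be the lower limit of $\rho_N$ along this subsequence. By Fatou's lemma, $c\leq\rho<\infty$ and $\mathcal L\rho\leq\rho$ almost everywhere.

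Put $\delta=\rho-\mathcal L\rho$, so that $\sum_n\mathcal L^n\delta\leq\rho$. For $A=\{\delta>0,\ \rho\leq R\}$, we get
\[\int\delta\sum_n\one_A\circ f^n\,d\omega=\int_A\sum_n\mathcal L^n\delta\,d\omega\leq R.\]
By recurrence the first integrand is infinite almost everywhere on $A$, so $A$ is null. As $R$ is arbitrary, $\mathcal L\rho=\rho$, and $\rho\,\omega$ is the required measure.
\end{proof}

\section{Baker domains. Theorem \ref{thmC}}

In this section, $U$ is an invariant Baker domain in which $f^n\to\infty$.

\subsection{The non-exact case}
We first turn the limit domain into a linearizing coordinate. We use a theorem of Maskit \cite{Mas68}: every plane domain is conformally equivalent to one whose conformal automorphisms are all M\"obius transformations.

\begin{prop}{\bf (Linearizing coordinate)}\label{prop-linear}
Assume $G_\infty\not\equiv\infty$. Then, there are a Greenian domain $V\subset\CC$, an automorphism $\tau$ of $V$ of the form $q\mapsto q+1$ or $q\mapsto\kappa q$ with $|\kappa|\neq1$, and a non-constant holomorphic map $\varphi\colon U\to V$ such that $\varphi\circ f=\tau\circ\varphi$. Moreover, $k\mapsto(k\circ\tau^{-n}\circ\varphi)_n$ is an order isomorphism from $\HB(V)$ onto $\cH$.
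\end{prop}
\begin{proof}
By the proof of Theorem \ref{thmA}, $U$ is thick and its limit domain $V$ is Greenian. Apply Proposition \ref{prop-thick}(b) to $F_n=\varphi_n\circ f$ and to $F_n=\varphi_{n+1}$. We get self-maps $\tau$ and $\tau'$ of $V$ with
\[\varphi_n\circ f=\tau\circ\varphi_n,\qquad\varphi_{n+1}=\tau'\circ\varphi_n .\]
Since $\varphi_{n+1}\circ f=\varphi_n$, these maps are inverse to each other. Thus $\varphi_n=\tau^{-n}\circ\varphi$, where $\varphi=\varphi_0$.

We claim that the orbit of $0$ under $\tau$ is not relatively compact in $V$. Suppose that $d_V(0,\tau^j(0))\leq D$ for all $j\geq0$. Let $m$ be given by Proposition \ref{prop-thick}(d) for $R=D+1+d_U(z_0,z_1)$, and note that $\varphi_m(z_{m+j})=\tau^j(0)$. If $d_U(z_m,z_{m+j})\leq D+1$, then $d_U(z_m,z_{m+j+1})\leq R$, and hence $d_U(z_m,z_{m+j+1})\leq D+1$. By induction the orbit of $z_m$ is relatively compact in $U$, a contradiction.

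By Maskit's theorem, after a conformal change of $V$ we may assume that $\tau$ is a M\"obius transformation. If $\tau$ were elliptic or the identity, it would lie in a compact group preserving $V$, contrary to the claim. So $\tau$ is parabolic or loxodromic. Its fixed points are not in $V$, since $\tau$ is a hyperbolic isometry of $V$. A M\"obius change of coordinate gives the stated form.
\end{proof}

\begin{prop}{\bf (Type (I))}\label{prop-typeI}
Assume $G_\infty\not\equiv\infty$. Then, almost every point of $\partial U$ tends to $\infty$ under iteration, $\sum_nb_n<\infty$, and the $\sigma$-algebra of invariant subsets of $\partial U$ has no atoms.
\end{prop}
\begin{proof}
Let $F$ be a Borel fundamental domain for $\tau$ acting on the sphere minus its fixed points. Since $\omega_V$ has no atoms,
\begin{equation}\label{eq-fundamental}
\sum_{n\in\mathbb Z}\omega_V(\tau^{-n}(q),F)=\sum_{n\in\mathbb Z}\omega_V(q,\tau^n(F))=1\qquad(q\in V).
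\end{equation}
In particular, $\omega_V(\cdot,F)>0$.

Let $\nu$ be normalized area measure on a closed disk $B\subset U$ near which $\varphi$ is univalent. The potential $P(q)=\int G_V(\varphi(z),q)\,d\nu(z)$ is bounded, harmonic off $\varphi(B)$, and tends to zero at the regular points of $\partial V$. By the maximum principle, $P\leq C\omega_V(\cdot,F)$. Since $G_U(f^n(z),y)\leq G_V(\varphi(z),\tau^{-n}(\varphi(y)))$, we deduce from \eqref{eq-fundamental} that
\[\sum_{n\geq0}\int G_U(f^n(z),y)\,d\nu(z)\leq\sum_{n\geq0}P(\tau^{-n}(\varphi(y)))\leq C\qquad\text{for all }y\in U.\]
Given $R>0$, take $\chi\in C_c^\infty(\CC)$ with $\chi\geq0$ and $\chi=1$ on $D(0,R)$. By \eqref{eq-lowner} and \eqref{eq-riesz},
\[\int\sum_{n\geq0}\omega_U\bigl(z,f^{-n}(D(0,R))\bigr)\,d\nu(z)\leq\sum_{n\geq0}\max_B\chi\circ f^n+\frac{C}{2\pi}\int|\Delta\chi|\,dA .\]
This is finite, because $f^n\to\infty$ uniformly on $B$. By the Borel--Cantelli lemma, almost every boundary orbit eventually leaves $D(0,R)$. So almost every boundary point escapes. In particular $f|_{\partial U}$ is not recurrent, and $\sum_nb_n<\infty$ by Theorem \ref{thmB}.

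For the last assertion, consider the order automorphism $S\colon(h_n)_n\mapsto(h_n\circ f)_n$ of $\cH$, whose inverse is $(h_n)_n\mapsto(h_{n+1})_n$. It induces an automorphism of $\cP$ which maps $\cT$ onto itself, and which acts on $\cT$ as $X\mapsto f^{-1}(X)$. Consequently, if $Y\in\cP$ is $S$-invariant, then $\widehat Y$ is $f$-invariant.

On $\HB(V)$, the map $S$ acts as $k\mapsto k\circ\tau$. Hence every $\tau$-invariant Borel subset of $\partial V$ defines an $S$-invariant set. Countably many such subsets separate the orbits of $\tau$. An atom of the $S$-invariant sets would therefore give a set of positive measure on which the radial limits of the covering map of $V$ lie in a single orbit of $\tau$. This is impossible, since orbits are countable.

Suppose now that $X$ is an atom of the $f$-invariant sets. Then $X\in\cT$, and we can split it into three $S$-invariant sets $Y^i\in\cP$ of positive measure. Each $\widehat Y^i$ is $f$-invariant and contained in $X$, so it equals $X$. This contradicts Lemma \ref{lemma-cocycle}(b).
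\end{proof}

\subsection{Finite invariant measures}

\begin{lemma}{\bf (Regularity is detected by one orbit)}\label{lemma-regular}
The point $\infty$ is regular for $U$ if and only if $b_n\to0$.
\end{lemma}
\begin{proof}
If $\infty$ is regular, then $G_U(\cdot,w)$ tends to zero there. If it is irregular, the subharmonic extension of $G_U(\cdot,w)$ takes a positive value at $\infty$. A connected set with more than one point is non-thin at each point of its closure \cite[Thm.~3.8.3]{Ran95}. So $G_U(\cdot,w)$ has positive upper limit along the curve $\eta=\bigcup_nf^n(\eta_0)$ used in the proof of Theorem \ref{thmB}. For large $n$, the functions $G_U(f^n(\cdot),w)$ are positive and harmonic in a fixed neighbourhood of $\eta_0$. By Harnack's inequality, $\limsup_nb_n>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
By Proposition \ref{prop-typeI} and Lemma \ref{lemma-regular}, the four types are exhaustive and mutually exclusive, the series $\sum_nb_n$ diverges in type (IV), and $G_\infty\equiv\infty$ in types (II)--(IV). Type (I) is Proposition \ref{prop-typeI}. In the other types, exactness follows from Theorem \ref{thmA}. Dissipativity, recurrence and the $\sigma$-finite invariant measure come from Theorem \ref{thmB}. For a recurrent and ergodic map, almost every orbit visits any given set of positive measure. As $\omega_U$ has full support, almost every orbit is dense in types (III) and (IV).

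In type (III) we have $b_n\to0$. If $\mu$ is a finite invariant measure, absolutely continuous with respect to $\omega_U$, then \eqref{eq-upper} gives $\mu(A_j)=\mu(f^{-n}(A_j))\to0$ as $n\to\infty$. Hence $\mu=0$.

In type (IV), we use the notation $k_n$ and $\mathcal L$ from the proof of Theorem \ref{thmB}. The norm $\|k_{n+1}-k_n\|_{L^1(\omega)}$ equals the norm of the conditional expectation of $k_1-k_0$ given $f^n$. By exactness and the reverse martingale theorem, it tends to zero (this is Lin's criterion \cite{Lin71}). By Lemma \ref{lemma-regular}, there is a subsequence along which $b_n$ is bounded below and $k_{n+1}-k_n\to0$ almost everywhere. Let $\rho$ be the lower limit of $k_n$ along it. Then $\rho$ is bounded below by Lemma \ref{lemma-lower}. By Fatou's lemma, $\rho$ is integrable and $\mathcal L\rho\leq\rho$. Since $\mathcal L$ preserves integrals, $\mathcal L\rho=\rho$. Normalizing $\rho\,\omega$ gives the invariant probability measure.
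\end{proof}

\section{Baker domains with new boundary behaviour. Theorem \ref{thmD}}

Multiply connected Baker domains were produced in \cite{BFJK15} by adding poles to an affine map. We follow the same idea, and tune the residues so as to control the capacity of the Julia set near each pole.

\subsection{The maps}
Let $(L_n)_{n\geq1}$ be one of the three sequences
\[L_n=3n,\qquad L_n=3n^2\log(n+2),\qquad L_n=3n^3,\]
and put $s_n=e^{-L_n}$. Then $s_1<1/20$ and $s_{n+1}\leq s_n/e$. Define
\[a_1=4,\qquad a_{n+1}=2a_n-\sum_{m<n}\frac{s_m^2}{a_n-a_m},\qquad f(z)=2z+\sum_{n\geq1}\frac{s_n^2}{a_n-z}.\]
By induction, $2a_n-1\leq a_{n+1}\leq2a_n$, so $a_n/2^n$ tends to some $a>0$. The function $f$ is transcendental and meromorphic. It preserves the upper and lower half-planes, and it increases on each real interval free of poles. For $x<-1$ we have $2x\leq f(x)\leq2x+1/2$, so $f^n(x)/2^n$ tends to a negative limit.

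At the endpoints $x=a_n\pm s_n$ of the interval $I_n=[a_n-s_n,a_n+s_n]$,
\[f(x)-a_{n+1}=\pm s_n+\sum_{m<n}s_m^2\Bigl(\frac1{a_n-a_m}-\frac1{x-a_m}\Bigr)+\sum_{m>n}\frac{s_m^2}{a_m-x}.\]
The first sum vanishes or has the sign of $x-a_n$, and the second lies in $(0,s_n/2)$. Hence $\pm(f(x)-a_{n+1})>s_{n+1}$. So $f$ maps the gap between $I_n$ and $I_{n+1}$ into the next gap, and the domain
\[\CC\setminus\Bigl([-1,a_1]\cup\bigcup_nI_n\Bigr)\]
is forward invariant. By Montel's theorem it lies in the Fatou set. As $\cJ(f)\subset\mathbb R\cup\{\infty\}$, the Fatou set is a single Baker domain $U$. It is infinitely connected, because each set $J_n=\cJ(f)\cap I_n$ contains a pole.

The ray $(-\infty,-1)$ is a hyperbolic geodesic of $U$, since it is fixed by the isometry $z\mapsto\bar z$. Choose $\pi$ with $\pi(0)=-2$, and let $g$ be the lift of $f$ which maps the lift of this ray through $0$ into itself. Then $d_\DD(0,g^n(0))$ is the hyperbolic length of $[f^n(-2),-2]$. For $x\leq-2$, the domain $U$ omits two consecutive poles of size comparable to $|x|$, so its hyperbolic density at $x$ is at least $c/|x|$. Thus $d_\DD(0,g^n(0))\geq c'n$, which means that $g$ is hyperbolic. By \cite{DM91}, $g^*$ is neither ergodic nor recurrent.

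On the other hand, every compact subset of $\CC\setminus(\{0\}\cup\{a2^k\colon k\in\mathbb Z\})$ lies in $2^{-n}U$ for large $n$, and this domain is not Greenian. As in the proof of Proposition \ref{prop-thick}(c), we get $G_\infty(x,x')=\infty$ for all $x,x'<-1$. In case (c) of Theorem \ref{thmA}, the function $G_\infty(x,\cdot)$ is finite outside a discrete set. Hence $G_\infty\equiv\infty$, and $U$ is not of type (I).

\subsection{The Green function near infinity}
Write $G=G_U(\cdot,i)$ and $\omega=\omega_U(i,\cdot)$, and let $m_n$ be the mean of $G$ over the circle $|y|=3a_n/2$. Below, $n$ is large and the constants do not depend on $n$. By Harnack's inequality, $G\asymp m_n$ on the boundary of the disk $D_n=D(a_n,a_n/4)$ and at the point $f^n(-2)$. So, taking $z=-2$ and $w=i$ in \eqref{eq-bn}, we have $b_n\asymp m_n$.

\begin{lemma}{\bf (Harmonic measure near a pole)}\label{lemma-example}
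We have $\omega(J_n)\asymp m_n/L_n$.
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{eq-cap}
\log(a_n/\capa J_n)\asymp L_n .
\end{equation}
The lower bound holds because $\capa J_n\leq s_n$. For the upper bound, choose $R$ so that $K=\cJ(f)\cap[-1,R]$ is not polar. On $(a_n,a_n+s_n]$, the function $f$ increases from $-\infty$ to a value larger than $R$. On the subinterval where $f\geq-1$, we have $s_n^2/(x-a_n)\leq C2^n$, and hence $f'\leq C4^n/s_n^2$. So $K$ is the image of a compact subset of $J_n$ under a map with this Lipschitz constant, and $\capa K\leq C4^ns_n^{-2}\capa J_n$ by \cite[Thm.~5.3.1]{Ran95}. Since $L_n\geq n$, this proves \eqref{eq-cap}.

The Riesz decomposition of the subharmonic extension of $G$ in $D_n$ reads
\[G=H-\int_{J_n}G_{D_n}(\cdot,y)\,d\omega(y),\]
where $H$ is harmonic in $D_n$ and $H\asymp m_n$. On $J_n\times J_n$ we have $G_{D_n}(x,y)=\log(a_n/|x-y|)+O(1)$. Integrate the decomposition against the equilibrium measure of $J_n$. Outside a polar subset of $J_n$, the function $G$ vanishes and the equilibrium potential equals $\log(1/\capa J_n)$. We obtain
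\[m_n\asymp\bigl(\log(a_n/\capa J_n)+O(1)\bigr)\,\omega(J_n),\]
and \eqref{eq-cap} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
For $r>1$, the mean of $G$ over $|y|=r$ is a bounded convex function of $\log r$. Hence it decreases to a limit $m_\infty\geq0$. By Jensen's formula, it equals $m_\infty+\int\log^+(|x|/r)\,d\omega(x)$. Lemma \ref{lemma-example} now gives
\begin{equation}\label{eq-recursion}
m_n-m_\infty\asymp\sum_{k>n}(k-n)\,\frac{m_k}{L_k}.
\end{equation}

If $L_n=3n$, then \eqref{eq-recursion} implies $m_n\geq c\sum_{k\geq2n}m_k$. So $\sum_nb_n<\infty$, and $U$ is of type (II).

If $L_n=3n^2\log(n+2)$, then $m_\infty=0$, since otherwise the series in \eqref{eq-recursion} would diverge. By Lemma \ref{lemma-regular}, $\infty$ is regular. Suppose that $S_N=\sum_{n\geq N}m_n$ is finite. Summing \eqref{eq-recursion} over $n\geq N$, we get
\[S_N\leq C\sum_{k>N}(k-N)^2\,\frac{m_k}{L_k}\leq\frac{C}{\log N}\,S_N,\]
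which is false for large $N$. So $\sum_nb_n=\infty$, and $U$ is of type (III).

If $L_n=3n^3$, then \eqref{eq-recursion} implies $m_n-m_\infty\leq Cm_n\sum_{k>n}k^{-2}\leq m_n/2$ for large $n$. So $m_\infty>0$, the point $\infty$ is irregular, and $U$ is of type (IV).
\end{proof}

\end{document}
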